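\documentclass[a4paper]{article}
\usepackage{amsthm,amssymb,amsmath,enumerate}
\usepackage[british]{babel}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\sm}{\setminus}
\newcommand{\miss}{\overline{\varphi}}
\DeclareMathOperator{\df}{def}

\title{Chromatic index and treewidth: the exact local threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bruhn, Gellert and Lang conjectured that $\Delta$ colours suffice for the edges of a graph of treewidth~$k$ and maximum degree $\Delta\geq k+\sqrt k$, and they proved that $\Delta\geq 2k-1$ is enough for $k\geq4$. We prove that $\Delta\geq k+\sqrt{2k}+\frac12$ is enough. The proof uses only a local consequence of small treewidth, namely a bound on a strong colouring number. For this wider class of graphs we determine the threshold on $\Delta$ exactly, for every $k\geq 27$.
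\end{abstract}

\section{Introduction}

By Vizing's theorem~\cite{Viz64}, a simple graph $G$ of maximum degree $\Delta$ has chromatic index $\chi'(G)\in\{\Delta,\Delta+1\}$. Telling the two cases apart is NP-complete~\cite{Hol81}, so one looks for structural conditions that force the smaller value. One such condition is that $\Delta$ is large compared to the treewidth~$k$.

How large does it have to be? Vizing~\cite{Viz65} showed that $\Delta\geq 2k$ suffices. Bruhn, Gellert and Lang~\cite{BGL} lowered this to $2k-1$ for $k\geq4$. They conjectured that $\Delta\geq k+\sqrt k$ suffices, and they proved that under this condition the \emph{fractional} chromatic index equals~$\Delta$. We obtain an actual edge-colouring, at the price of a factor $\sqrt2$ in the second term.

\begin{theorem}\label{thm:tw}
Let $G$ be a graph of treewidth at most $k$, where $k\geq 2$, and of maximum degree
\[
\Delta\geq k+\tfrac12+\sqrt{2k-\tfrac74}.
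\]
Then $\chi'(G)=\Delta$.
\end{theorem}

Rounded up, the bound equals $2k-1$ for $k=4,5$ and is smaller for all $k\geq 6$. For infinitely many $k$ there are graphs of treewidth $k$ with $\Delta=k+\lfloor\sqrt k\rfloor$ and $\chi'=\Delta+1$; see~\cite{BGL}. So the second term is within a factor $\sqrt2+o(1)$ of the truth.

We do not prove the conjecture itself, but we can locate the source of the factor~$\sqrt2$. Between degeneracy and treewidth lies a sequence of parameters, the strong colouring numbers of Kierstead and Yang~\cite{KY03}. We subtract one from the $\ell$th of them and call the result the \emph{$\ell$-width}; it is defined in the next section. The $1$-width is the degeneracy, and every $\ell$-width is at most the treewidth. For $\Delta>k$, the inequality in Theorem~\ref{thm:tw} is equivalent to $\binom{\Delta-k}{2}\geq k-1$. Thus Theorem~\ref{thm:tw} is a special case of the following.

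\begin{theorem}\label{thm:local}
Let $\Delta>k\geq2$ and $\ell\geq\Delta-k$. If $\binom{\Delta-k}{2}\geq k-1$, then every graph of $\ell$-width at most $k$ and maximum degree $\Delta$ has chromatic index~$\Delta$.
\end{theorem}

In this form the result is exact, however large $\ell$ is.

\begin{proposition}\label{prop:tight}
Let $\Delta>k\geq27$ and $\ell\geq1$. If $\binom{\Delta-k}{2}<k-1$, then there is a graph of $\ell$-width at most $k$, maximum degree $\Delta$ and chromatic index $\Delta+1$.
\end{proposition}

Theorem~\ref{thm:local} follows from two new adjacency lemmas. Roughly, they say that vertices with similar neighbourhoods in a critical graph cannot together lack many edges. Their closest predecessor is a lemma of Kostochka and Stiebitz on Kierstead paths with four vertices~\cite[Theorem~3.3]{SSTF}, which has since been extended to other small trees~\cite{CCJS,CC25}. Those results concern configurations of bounded depth, as do the lemmas of Zhang~\cite{Zha00} and of Sanders and Zhao~\cite{SZ01} on which the bound $2k-1$ rests. We recolour along arbitrarily long sequences of common neighbours of two vertices. The recolouring step is the familiar row switch for Latin squares. We combine it with Vizing's fans and with a counting step in the manner of Ehrenfeucht, Faber and Kierstead~\cite{EFK84}.

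More is known for graphs with few vertices. A graph is \emph{overfull} if its order $n$ is odd and it has more than $\Delta(n-1)/2$ edges; it then needs $\Delta+1$ colours. Chen, Folz and Shan~\cite{CFS26} recently proved that, for large $n\leq 4\Delta$, an overfull subgraph of maximum degree $\Delta$ is the only obstruction to $\chi'=\Delta$. Together with~\cite{BGL}, this settles the conjecture when $k$ is large and $n\leq4\Delta$. Theorem~\ref{thm:tw} needs neither assumption.

\section{Definitions}

Graphs are finite and simple. We write $N(v)$ for the set of neighbours of $v$, and $N[v]=N(v)\cup\{v\}$.

Fix a linear order $<$ on the vertices of a graph. A vertex $w>v$ is \emph{$\ell$-reachable} from $v$ if there is a $v$--$w$ path of length at most $\ell$ whose inner vertices all precede~$v$. The graph has \emph{$\ell$-width} at most $k$ if, for some order, at most $k$ vertices are $\ell$-reachable from any vertex. This property passes to subgraphs.

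A graph of treewidth at most $k$ has $\ell$-width at most $k$ for every $\ell$. Indeed, take a chordal supergraph with clique number at most $k+1$, ordered so that the later neighbours of each vertex form a clique. If $w$ is $\ell$-reachable from $v$, we may repeatedly bypass the smallest inner vertex of the path. Hence $w$ is one of the at most $k$ later neighbours of $v$ in the supergraph.

In a graph of maximum degree $\Delta$, the \emph{deficiency} of a vertex is $\df(v)=\Delta-\deg(v)$, and $\df(A)=\sum_{v\in A}\df(v)$. A vertex is \emph{deficient} if its deficiency is positive, and \emph{full} otherwise. The graph is \emph{$\Delta$-critical} if it has no $\Delta$-edge-colouring while each of its proper subgraphs has one.

For a $\Delta$-edge-colouring $\varphi$, let $\miss(v)$ be the set of colours that $v$ \emph{misses}, that is, that occur on no edge at~$v$. An \emph{$\alpha\beta$-chain} is a component of the spanning subgraph formed by the edges of colours $\alpha$ and $\beta$. To \emph{switch} a chain is to exchange its two colours. If $v$ misses $\alpha$ or $\beta$, then the $\alpha\beta$-chain at $v$ is a path, possibly trivial, that ends in~$v$.

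\section{A bound on the maximum degree}

Here are the two adjacency lemmas. We prove them in Section~\ref{sec:adj}.

\begin{lemma}\label{lem:adj1}
Let $xy$ be an edge of a $\Delta$-critical graph $G$, where $x$ is deficient. Let $B\subseteq V(G)\sm\{x,y\}$ be such that $|N(x)\sm N[b]|\leq\df(y)$ for every $b\in B$. Then
\[
\df(B\cup\{x,y\})\leq\Delta-2.
\]
\end{lemma}

The second lemma allows $x$ to be full and disregards its deficient neighbours. In exchange, it loses one unit for each vertex of~$B$.

\begin{lemma}\label{lem:adj2}
Let $xy$ be an edge of a $\Delta$-critical graph $G$, where $y$ is deficient. Let $B\subseteq V(G)\sm\{x,y\}$ be such that $|B|\leq\df(y)$ and such that, for every $b\in B$, at most $\df(y)$ vertices of $N(x)\sm N[b]$ are full. Then
\[
\df(B\cup\{x,y\})\leq\Delta-2+|B|.
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Put $r=\Delta-k$. The hypothesis gives $r\geq2$ and
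\begin{equation}\label{eq:hyp}
\binom{r+1}{2}\geq\Delta-1.
\end{equation}
Suppose that there is a counterexample. By Vizing's theorem it contains a $\Delta$-critical subgraph $G$. Fix an order of $V(G)$ in which at most $k$ vertices are $r$-reachable from any vertex.

Let $K$ be a component of the graph induced by an initial segment of the order. The $i$th vertex of $K$ has at most $k$ later neighbours and at most $i-1$ earlier ones. Hence
\begin{equation}\label{eq:stairs}
\text{\em the $i$th vertex of $K$ has deficiency at least $r+1-i$.}
\end{equation}

Let $t$ be the first vertex whose component in $G[\{v:v\leq t\}]$ has at least $r$ vertices, and let $D$ be the vertex set of this component. There is such a vertex because $G$ is connected and has more than $\Delta$ vertices. Let $D_1,\ldots,D_m$ be the vertex sets of the components of $G[D]-t$. By the choice of $t$, each has size at most $r-1$. Let $S$ be the set of vertices outside $D$ with a neighbour in~$D$. They all come after $t$ and are $r$-reachable from $t$, so $|S|\leq k$.

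\medskip\noindent\emph{Case 1: $|D|=r$.}
By~\eqref{eq:stairs}, all vertices of $D$ are deficient and $\df(D)\geq\binom{r+1}2$. Choose $y\in D$ of largest deficiency, and a neighbour $x\in D$ of $y$. Let $b\in B:=D\sm\{x,y\}$. Both $N(x)$ and $N[b]$ lie in $D\cup S$, which has at most $\Delta$ vertices. Thus
\[
|N(x)\sm N[b]|\leq\Delta-|N[b]|<\df(b)\leq\df(y).
\]
Lemma~\ref{lem:adj1} yields $\df(D)\leq\Delta-2$, contrary to~\eqref{eq:hyp}.

\medskip\noindent\emph{Case 2: $|D|>r$.}
Then $m\geq2$, and all vertices of $D\sm\{t\}$ are deficient by~\eqref{eq:stairs}. Let $A$ consist of $r$ vertices of $D\sm\{t\}$ with the largest deficiencies. We claim that
\begin{equation}\label{eq:surplus}
\df(A)\geq r+\sum_{i=1}^{r-1}(r+1-i)=\binom{r+1}{2}+r-1.
\end{equation}
Indeed, the first vertex of $D_1$ has deficiency at least $r$. List the other vertices of $D\sm\{t\}$ by running through $D_2,\ldots,D_m$ and then the rest of $D_1$, each in increasing order. The $i$th vertex of the list is among the first $i$ vertices of its own component. So~\eqref{eq:stairs} implies~\eqref{eq:surplus}.

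Choose $y\in A$ of largest deficiency, and a neighbour $x\in D$ of $y$, possibly $x=t$. Put $B=A\sm\{x,y\}$, so that $|B|\leq r-1\leq\df(y)$. All full neighbours of $x$ lie in $S\cup\{t\}$. If $b\in B\cap D_j$, then $N[b]$ lies in $D_j\cup S\cup\{t\}$, which has at most $\Delta$ vertices. Therefore the number of full vertices in $N(x)\sm N[b]$ is at most $\Delta-|N[b]|<\df(b)\leq\df(y)$. Lemma~\ref{lem:adj2} yields $\df(A)\leq\Delta-2+r-1$. By~\eqref{eq:surplus}, this again contradicts~\eqref{eq:hyp}.
\end{proof}

\section{The adjacency lemmas}\label{sec:adj}

Throughout this section, $G$ is a $\Delta$-critical graph and $x$ is a fixed vertex. A \emph{state} with \emph{root} $y\in N(x)$ is a $\Delta$-edge-colouring $\varphi$ of $G-xy$. The colours in
\[
C=\miss(x)\cup\miss(y)
\]
are called \emph{free}. As $G$ has no $\Delta$-edge-colouring, this union is disjoint, and so $|C|=\df(x)+\df(y)+2$. For the same reason,
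\begin{equation}\label{eq:linked}
\text{\em if $\alpha\in\miss(y)$ and $\beta\in\miss(x)$, then $x$ and $y$ are the ends of one $\alpha\beta$-chain.}
\end{equation}

Call a recolouring of $G-xy$ \emph{harmless} if it changes no edge at $x$ or $y$ and only replaces free colours by free colours. With $\alpha,\beta$ as in~\eqref{eq:linked}, it is harmless to switch the $\alpha\beta$-chain at a third vertex that misses $\alpha$ or $\beta$. The next lemma gives more harmless recolourings. We refer to its use as \emph{permuting}.

\begin{lemma}\label{lem:permute}
Let $C'\subseteq C$ meet both $\miss(x)$ and $\miss(y)$, and let $\pi$ be a permutation of the colours that fixes those outside $C'$. Then there is a harmless recolouring, involving only colours of $C'$, after which every vertex $v\neq x,y$ misses exactly the colours in $\pi(\miss(v))$.
\end{lemma}

\begin{proof}
The transpositions $(\alpha\,\beta)$ with $\alpha\in C'\cap\miss(y)$ and $\beta\in C'\cap\miss(x)$ generate all permutations of $C'$. For such a transposition, switch every $\alpha\beta$-chain except the one from $x$ to $y$. The inner vertices of that chain miss neither colour, so this has the required effect.
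\end{proof}

Both adjacency lemmas reduce to a statement about a single vertex $b$.

\begin{lemma}\label{lem:single}
Consider a state with root $y$, and a vertex $b\neq x,y$.
\begin{enumerate}[\rm(i)]
\item If $x$ is deficient and $|N(x)\sm N[b]|\leq\df(y)$, then $b$ misses no free colour.
\item If $y$ is deficient and at most $\df(y)$ vertices of $N(x)\sm N[b]$ are full, then $b$ misses at most one free colour.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemmas~\ref{lem:adj1} and~\ref{lem:adj2}]
Among the states with root $y$, choose one that maximises $s=\sum_{b\in B}|\miss(b)\cap C|$. By Lemma~\ref{lem:single}, we have $s=0$ in the situation of Lemma~\ref{lem:adj1}, and $s\leq|B|\leq\df(y)$ in that of Lemma~\ref{lem:adj2}. In both cases $s<|C|$. After permuting, some $\beta\in\miss(x)$ is therefore missed by no vertex of $B$.

Suppose that two vertices of $B$ miss the same colour $\nu\notin C$. One of them does not lie on the $\nu\beta$-chain at $x$; switch the $\nu\beta$-chain at that vertex. As $y$ misses neither $\nu$ nor $\beta$, this leaves $C$ unchanged. But it increases $s$, a contradiction. Hence
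\[
\df(B)\leq s+\Delta-|C|=s+\Delta-2-\df(x)-\df(y).\qedhere
\]
\end{proof}

To prove Lemma~\ref{lem:single}, we need one further recolouring. Consider a state with root $y$, and a vertex $b\neq x,y$. A \emph{ladder} consists of distinct common neighbours $w_1,\ldots,w_m\neq y$ of $x$ and $b$, where $m\geq0$, and colours $\gamma_1,\ldots,\gamma_{m+1}$ such that
\[
\gamma_1\in\miss(y)\cap\miss(b),\qquad
\varphi(xw_i)=\gamma_i\ \text{ and }\ \varphi(w_ib)=\gamma_{i+1}\quad(1\leq i\leq m).
\]
These colours are distinct, as one sees at $b$. To \emph{shift} the ladder, exchange the colours of $xw_i$ and $w_ib$ for every $i$, and give $xy$ the colour $\gamma_1$. Afterwards $b$ misses $\gamma_{m+1}$ in place of $\gamma_1$, and the only possible conflict is that $\gamma_{m+1}$ occurs twice at $x$. Consequently,
\begin{equation}\label{eq:ladder}
\text{\em no ladder has $\gamma_{m+1}\in\miss(x)$.}
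\end{equation}
So $\gamma_{m+1}=\varphi(xy')$ for some vertex $y'$, and $y'\neq b$ because $\gamma_{m+1}$ is either missing at $b$ or the colour of $w_mb$. We complete the shift by uncolouring $xy'$. The result is a state with root $y'$, in which $x$ misses the same colours as before.

\begin{proof}[Proof of Lemma~\ref{lem:single}\,(i)]
Suppose that $b$ misses a free colour. Permuting can make it miss any given free colour without changing an edge at $x$. So if $xb$ is an edge, then its colour is not free.

Define a digraph on $N(x)\sm\{y\}$ with an arc from $w$ to $w'$ whenever $wb$ is an edge and $\varphi(wb)=\varphi(xw')\notin C$. All in-degrees and out-degrees are at most one. The $\df(y)+1$ vertices $w$ with $\varphi(xw)\in\miss(y)$ have in-degree zero, so the maximal directed paths starting in them are disjoint. None of these paths contains $b$, which is neither a starting vertex nor the head of an arc. Since $|N(x)\sm N[b]|\leq\df(y)$, one of them, say $w_1\ldots w_m$, ends in a neighbour of~$b$. By maximality, the colour of $w_mb$ is free. Harmless recolourings preserve both the path and this property.

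Permute so that $b$ misses some $\beta\in\miss(x)$. If $w_mb$ now has a colour $\alpha\in\miss(y)$, switch the $\alpha\beta$-chain at $b$. In either case $w_mb$ ends up with a colour $\nu\in\miss(x)$, while $b$ misses a colour of $C\sm\{\nu\}$. Since $x$ is deficient, $C\sm\{\nu\}$ still meets $\miss(x)$. We may thus permute within $C\sm\{\nu\}$ so that $b$ misses $\varphi(xw_1)$. Now $w_1,\ldots,w_m$ is a ladder that contradicts~\eqref{eq:ladder}.
\end{proof}

The remainder of the section proves Lemma~\ref{lem:single}\,(ii). We fix $b$, and from now on all states have a deficient root other than~$b$. In such a state, with root $y$, define for $w\in N(x)$
\[
M(w)=\begin{cases}
\miss(w)&\text{if $w$ is deficient,}\\
\{\varphi(wb)\}&\text{if $w$ is full and adjacent to $b$,}\\
\emptyset&\text{otherwise.}
\end{cases}
\]
The \emph{list} of $w\neq y$ is $L(w)=M(w)\cup\{\varphi(xw)\}$, and $L(y)=M(y)$. Draw an arc from $w$ to $w'$ if $\varphi(xw')\in M(w)$, or equivalently, if $w\neq w'$ and $\varphi(xw')\in L(w)$. The \emph{colour} of this arc is $\varphi(xw')$. The \emph{fan} $F$ is the set of vertices that can be reached from $y$ by a directed path, including $y$ itself.

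Let $w_0w_1\ldots w_p$ be a shortest directed path from $w_0=y$ to a vertex $w_p\neq y$ of the fan, and let $\gamma_1,\ldots,\gamma_p$ be the colours of its arcs. Then $\gamma_1\in\miss(y)$, while $\gamma_2,\ldots,\gamma_p$ are not free. Hence the path survives every harmless recolouring.

Assume in addition that $b$ misses $\gamma_1$ and that one of $w_1,\ldots,w_p$ is deficient. Let $w_j$ be the first such vertex. Then $w_1,\ldots,w_{j-1}$ is a ladder, and shifting it gives a state with root $w_j$. We call this \emph{advancing} along the path. Advancing has the following effects.
\begin{itemize}
\item The vertex $b$ misses $\gamma_j$ in place of $\gamma_1$, and the new root misses $\gamma_j$ as well.
\item Every list $L(w)$ with $w\neq b$ stays the same.
\item Both $w_jw_{j+1}\ldots w_p$ and $w_jw_{j-1}\ldots w_0$ are directed paths in the new state, and their arcs have colours in $\{\gamma_1,\ldots,\gamma_p\}$.
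\end{itemize}
We keep this notation for shortest paths below, and $\beta$ always denotes a colour of $\miss(x)$.

\begin{claim}\label{cla:deficient}
There is no state with a deficient vertex $z\in F\sm\{y\}$, possibly $z=b$, and two distinct free colours $\mu\in\miss(b)$ and $\nu\in\miss(z)$.
\end{claim}

\begin{proof}
Take a counterexample in which the distance $p$ from the root to $z$ in the digraph is least. Permute so that $b$ misses $\gamma_1$ and $z$ misses $\beta$, and advance along a shortest path to~$z$. The vertex $z$ still misses $\beta$, so it is not the new root. The vertex $b$ misses $\gamma_j\neq\beta$, which is now free. This is a counterexample with smaller distance.
\end{proof}

Call a state \emph{rich} if $b$ misses at least two free colours.

\begin{claim}\label{cla:all}
In a rich state, $M(z)$ contains no free colour for any $z\in F\sm\{y\}$. In particular, $b\notin F$.
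\end{claim}

\begin{proof}
Take a counterexample in which the distance $p$ from the root $y$ to $z$ is least. By Claim~\ref{cla:deficient}, the vertex $z$ is full, so $zb$ is an edge with a free colour. Permute so that $b$ misses $\gamma_1$ and $\beta$. Let $\nu$ be the colour of $zb$ after this. It is free and differs from $\beta,\gamma_1,\ldots,\gamma_p$.

Suppose that $w_1,\ldots,w_p$ are all full. If $\nu\in\miss(y)$, switch the $\nu\beta$-chain at~$b$, which is harmless. In either case $zb$ then has a colour of $\miss(x)$, and $w_1,\ldots,w_p$ is a ladder that contradicts~\eqref{eq:ladder}.

So we can advance to a new root $y'=w_j$, and from here on `free' refers to this root. The vertex $b$ misses the free colours $\beta$ and $\delta:=\gamma_j$. Thus the new state is rich, and $z$ is closer to the root. By the minimality of $p$, the colour $\nu$ is no longer free. In particular, $x$ does not miss $\nu$. So $\nu$ was missing at $y$, and it still is. As $y'$ is deficient, it misses a colour $\alpha\neq\delta$.

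The directed paths $w_j\ldots w_p$ and $w_j\ldots w_0$ have no arc of colour $\nu$. Shorten each of them by going directly from $y'$ to the head of its last arc of free colour. We obtain directed paths $P_z$ and $P_y$, from $y'$ to $z$ and to $y$, in which only the first arc can have a colour in $\{\alpha,\beta,\delta,\nu\}$. They survive every switch in two of these four colours that avoids $x$ and does not change $\miss(y')$.

We now switch four chains at $b$, one after the other:
\[
\begin{array}{c|c|c}
\text{chain}&\text{two colours that $b$ then misses}&\text{colour of $zb$}\\\hline
\text{(start)}&\beta,\ \delta&\nu\\
\nu\beta&\nu,\ \delta&\beta\\
\delta\beta&\nu,\ \beta&\delta\\
\alpha\beta&\nu,\ \alpha&\delta\\
\nu\beta&\beta,\ \alpha&\delta
\end{array}
\]
Let us check in turn that each switch avoids $x$, does not change $\miss(y')$, and leaves $\nu$ missing at $y$. For the second and third this follows from~\eqref{eq:linked}.

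For the first and the fourth, note that $y'$ misses neither $\nu$ nor $\beta$, so no $\nu\beta$-switch changes $\miss(y')$. Moreover, just before either of them, the $\nu\beta$-chain at $x$ ends in $y$. Otherwise we could switch the $\nu\beta$-chain at $y$ instead. That would preserve $P_y$ and make the deficient vertex $y$ miss $\beta$, while $b$ misses $\delta$ or $\alpha$, contrary to Claim~\ref{cla:deficient}. Hence the $\nu\beta$-chain at $b$ avoids both $x$ and $y$, as required.

The final state is rich, the edge $zb$ has the free colour $\delta$, and $P_z$ is a directed path of length less than $p$. This contradicts the minimality of $p$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:single}\,(ii)]
Suppose that the given state is rich. We have $|L(y)|=\df(y)+1$. Every other vertex of $F$ has a list of size at least two, except for the full vertices outside $N[b]$. These have lists of size one, and there are at most $\df(y)$ of them. Thus
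\[
\sum_{w\in F}|L(w)|\geq 2(|F|-1)+1.
\]
By Claim~\ref{cla:all}, no colour in these lists is missing at $x$. So each of them occurs on one of the $|F|-1$ edges from $x$ to $F\sm\{y\}$. Hence some colour $\nu$ lies in the lists of three vertices of $F$. At most one edge at $x$ and at most one edge at $b$ has colour $\nu$, so one of the three vertices, say $u$, is deficient.

If $u\neq y$, take a shortest directed path from $y$ to $u$, permute so that $b$ misses $\gamma_1$ and $\beta$, and advance. By Claim~\ref{cla:all}, the permutation changes no list of a vertex in $F$. Nor does the advance, as $b\notin F$. The new state is rich. Its fan contains $w_0,\ldots,w_j$, and all arcs within $F$ whose head is not among these vertices are still present. So the new fan contains $F$, and $u$ is closer to the root.

Repeating this, we reach a rich state with root $u$ in which $\nu$ lies in $L(u)=\miss(u)$ and in the lists of two other vertices of the fan. At most one of these two is joined to $x$ in colour $\nu$. For the other one, $z$ say, $M(z)$ contains the free colour~$\nu$. This contradicts Claim~\ref{cla:all}.
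\end{proof}

\section{Discussion}

The proof of Theorem~\ref{thm:local} finds one place in the graph with deficiency at least $\binom{r+1}2$, where $r=\Delta-k$. The edge bound of Bruhn, Gellert and Lang~\cite{BGL} says that a graph of treewidth $k$ has twice as much deficiency in total. In their long extremal examples, which are built from powers of paths, one half sits at each end. This accounts for the factor $\sqrt2$ between Theorem~\ref{thm:tw} and the conjecture.

If only the $\ell$-width is bounded, then the deficiency at one end can be removed by adding long chords.

\begin{proof}[Proof of Proposition~\ref{prop:tight}]
Put $r=\Delta-k$. The hypothesis says that $\binom r2\leq k-2$, that is, $\binom{r+1}2\leq\Delta-2$. We also have $k\geq3r+6$. For $r\leq7$ this follows from $k\geq27$, and for $r\geq8$ from $k\geq\binom r2+2$.

Let $N$ be a large odd number. Take disjoint complete graphs $Q_0,\ldots,Q_N$ on $\Delta+1$ vertices each, and an isolated vertex $z$. The number $n$ of vertices is odd. Order them by running through $Q_0,\ldots,Q_N$ and ending with $z$. Let $X_i$ be the set of the first $2r+2$ vertices of $Q_i$, and $Y_i$ the set of its last $r+3$ vertices. These two sets are disjoint.

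In $Q_0$, delete the edges inside $Y_0$ and the edges whose ends are more than $k$ positions apart. The first $r$ vertices now have deficiencies $r,r-1,\ldots,1$. The vertices of $Y_0$ have deficiencies $d_1,\ldots,d_{r+3}$, all between $r+2$ and $2r+2$. For every $i\in\{1,\ldots,N\}$ and every $j$, take the first $d_j$ vertices of $Q_i$, delete their edges to the $j$th vertex of $Y_i$, and join them to the $j$th vertex of $Y_{i-1}$ instead. Call the resulting graph $H$. Its only deficient vertices are the first $r$ vertices and those of $Z=Y_N\cup\{z\}$.

A vertex that is $\ell$-reachable from $v$ in $H$ comes after $v$ and has a neighbour $u\leq v$. We count such vertices.
\begin{itemize}
\item If $v$ lies in $Q_0$ but not in $Y_0$, they are among the $k$ vertices following $v$.
\item If $v\in Y_i$, they lie in $(Y_i\sm\{v\})\cup X_{i+1}$, where $X_{N+1}=\emptyset$. So there are at most $3r+4\leq k-2$ of them.
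\item If $v$ lies in $Q_i$ but not in $Y_i$, where $i\geq1$, they lie in $Q_i$. If $v$ is among the first $r+2$ vertices of $Q_i$, they avoid $Y_i$. Otherwise they avoid the first $r+3$ vertices of $Q_i$. Either way there are at most $\Delta+1-(r+3)=k-2$ of them.
\end{itemize}

The number $q=\lfloor\df(Z)/2\rfloor$ does not depend on $N$, and every edge of $H$ lies within one $Q_i$ or between two consecutive ones. For large $N$ we can therefore choose $q$ edges of $H$ at distance more than $2\ell$ from each other and from $Q_0$ and~$Q_N$. Delete these edges, and join each of their $2q$ ends to one vertex of $Z$ in such a way that no degree exceeds $\Delta$. Let $G$ be the resulting graph.

The total deficiency of $G$ is at most $\binom{r+1}2+1<\Delta$. Hence $2|E(G)|>\Delta(n-1)$, so $G$ is overfull and $\chi'(G)=\Delta+1$.

Finally we bound the $\ell$-width of $G$. A vertex of $Z$ is followed by at most $r+3\leq k$ vertices. Let $v\notin Z$, and consider a path that shows some vertex to be $\ell$-reachable from $v$. Its inner vertices avoid $Z$, so only its last edge can be new. At most one of the chosen edges is within distance $\ell$ of $v$ in $H$, and none if $v$ lies in~$Q_0$. Thus $v$ gains at most two $\ell$-reachable vertices, and none if it lies in $Q_0$. So $G$ has $\ell$-width at most~$k$.
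\end{proof}

In particular, for $k\geq27$, any improvement of Theorem~\ref{thm:tw} has to use more about treewidth than a bound on the $\ell$-width for some $\ell=\ell(k)$.

\section{Degenerate graphs}

For $k$-degenerate graphs, it is shown in~\cite{BGL} that $\Delta\geq k+\frac12+\sqrt{2k+1/4}$ forces the fractional chromatic index to equal $\Delta$. This is almost the same bound as in Theorem~\ref{thm:local}, which gives a true edge-colouring once degeneracy is strengthened to $(\Delta-k)$-width. We used the stronger assumption only once, to obtain $|S|\leq k$. Does Theorem~\ref{thm:local} remain true for $\ell=1$? If so, then by Proposition~\ref{prop:tight} it gives the exact threshold for $k$-degenerate graphs for all $k\geq27$.

\begin{thebibliography}{99}

\bibitem{BGL}
H.~Bruhn, L.~Gellert and R.~Lang, \emph{Chromatic index, treewidth and maximum degree}, Electron. J. Combin. \textbf{25}(2) (2018), \#P2.23.

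\bibitem{CCJS}
Y.~Cao, G.~Chen, G.~Jing and S.~Shan, \emph{The overfullness of graphs with small minimum degree and large maximum degree}, arXiv:2105.05333.

\bibitem{CFS26}
G.~Chen, F.~Folz and S.~Shan, \emph{A sharp form of the overfull conjecture}, arXiv:2611.32763.

\bibitem{CC25}
Y.~Chen and Y.~Cao, \emph{Short brooms in edge-chromatic critical graphs}, arXiv:2512.07252.

\bibitem{EFK84}
A.~Ehrenfeucht, V.~Faber and H.\,A.~Kierstead, \emph{A new method of proving theorems on chromatic index}, Discrete Math. \textbf{52} (1984), 159--164.

\bibitem{Hol81}
I.~Holyer, \emph{The NP-completeness of edge-coloring}, SIAM J. Comput. \textbf{10} (1981), 718--720.

\bibitem{KY03}
H.\,A.~Kierstead and D.~Yang, \emph{Orderings on graphs and game coloring number}, Order \textbf{20} (2003), 255--264.

\bibitem{SZ01}
D.\,P.~Sanders and Y.~Zhao, \emph{Planar graphs of maximum degree seven are class~I}, J. Combin. Theory Ser.~B \textbf{83} (2001), 201--212.

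\bibitem{SSTF}
M.~Stiebitz, D.~Scheide, B.~Toft and L.\,M.~Favrholdt, \emph{Graph edge coloring: Vizing's theorem and Goldberg's conjecture}, Wiley, 2012.

\bibitem{Viz64}
V.\,G.~Vizing, \emph{On an estimate of the chromatic class of a $p$-graph} (in Russian), Diskret. Analiz \textbf{3} (1964), 25--30.

\bibitem{Viz65}
V.\,G.~Vizing, \emph{Critical graphs with given chromatic class} (in Russian), Diskret. Analiz \textbf{5} (1965), 9--17.

\bibitem{Zha00}
L.~Zhang, \emph{Every planar graph with maximum degree 7 is of class 1}, Graphs Combin. \textbf{16} (2000), 467--495.

\end{thebibliography}

\end{document}
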